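\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,mathtools}
\usepackage[colorlinks=true]{hyperref}
\allowdisplaybreaks

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\e}{\mathbf{e}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\Vol}{\operatorname{Vol}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[Local minimizers of the centro-affine spectral gap]
{Local minimizers of the centro-affine spectral gap of polytopes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Hu and Ivaki proved that $\lambda_{1,e}(P)\geq n-1+1/(n-1)$ if $P\subseteq\R^n$ locally minimizes the first nonconstant even centro-affine eigenvalue among origin-symmetric polytopes with the same facet normals. The logarithmic Brunn--Minkowski inequality has since raised the bound to $n$. We prove that at a local minimizer the eigenvalue has multiplicity at most $n-1$, with equality only for parallelotopes, and that a locally minimizing zonotope is a direct sum, with $\lambda_{1,e}=n$. We also show that local minimizers need not be global: for each $n\geq 4$, every value in an interval $(n,n+\eta)$ is attained at a strict local minimizer.
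\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

We work in $\R^n$ with $n\geq 2$. Consider a full-dimensional origin-symmetric polytope
\[
 P=\bigcap_{i\in I}\{x\in\R^n:\ip{x}{u_i}\leq h_i\},
 \qquad |u_i|=1,\quad u_{-i}=-u_i,\quad h_{-i}=h_i>0,
\]
written with one inequality for each facet $F_i$. Its facet masses and ridge conductances are
\[
 m_i=h_i\mathcal{H}^{n-1}(F_i),\qquad
 c_{ij}=\frac{h_ih_j\mathcal{H}^{n-2}(F_i\cap F_j)}{\sin\angle(u_i,u_j)},
\]
where $c_{ij}=0$ unless $F_i$ and $F_j$ meet in a ridge. They define the Laplacian
\[
 (\Delta f)_i=\frac{1}{m_i}\sum_{j\neq i}c_{ij}(f_i-f_j)\qquad(f\in\R^I).
\]
A vector $f$ is \emph{even} if $f_{-i}=f_i$ and \emph{odd} if $f_{-i}=-f_i$. The least positive eigenvalue of $\Delta$ on even vectors is denoted by $\lambda_{1,e}(P)$. We call its even eigenvectors \emph{first eigenfunctions}, and we count its multiplicity among even vectors.

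We say that $P$ is a \emph{local minimizer} if $\lambda_{1,e}$ does not decrease when $h$ is replaced by a nearby even vector and the $u_i$ are kept fixed. The normal fan is allowed to change. A local minimizer is \emph{strict} if $\lambda_{1,e}$ increases under every such replacement other than a dilation.

The operator $\Delta$ is the polyhedral form of the centro-affine Laplacian of Kolesnikov and Milman \cite{KM22,Mil25}. The bound $\lambda_{1,e}\geq n$ is the local version of the logarithmic Brunn--Minkowski inequality, which B\"or\"oczky, Lutwak, Yang, and Zhang \cite{BLYZ12} conjectured and proved in the plane. Van Handel \cite{vH23} established this bound for zonoids. He and Liu \cite[Thm. 5]{HL25} showed that the smooth eigenvalue has no local minimizer among $C^4_+$ bodies.

For polytopes and $n\geq 3$, Hu and Ivaki \cite[Thm. 1.1]{HI26a} proved that every local minimizer satisfies
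\[
 \lambda_{1,e}(P)\geq n-1+\frac{1}{n-1},
\]
and they later removed the minimality assumption \cite{HI26b}. The logarithmic Brunn--Minkowski inequality has now been proved in all dimensions by OpenAI \cite[Thm. 1.1]{OAI26}; see Liu, Sun, and Xiong \cite{LSX26} for centered bodies and the equality cases. As recorded in \cite{HI26b}, it follows that
\begin{equation}\label{eq:logBM}
 \lambda_{1,e}(P)\geq n
\end{equation}
for every origin-symmetric polytope. Equality holds when $P$ is a \emph{direct sum}, that is, a linear image of a product of two polytopes of positive dimension. So direct sums are global minimizers.

Inequality \eqref{eq:logBM} makes no use of local minimality. Our first theorem draws further conclusions from that hypothesis.

\begin{theorem}\label{thm:structure}
Let $P\subseteq\R^n$ be a local minimizer.
\begin{enumerate}
\item[(i)] The multiplicity of $\lambda_{1,e}(P)$ is at most $n-1$. It equals $n-1$ if and only if $P$ is a parallelotope.
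\item[(ii)] If $P$ is a zonotope, or more generally if each of $n$ linearly independent segments is a Minkowski summand of $P$, then $P$ is a direct sum and $\lambda_{1,e}(P)=n$.
\item[(iii)] Let $n=3$, and let $f$ be a first eigenfunction with $\max f=\max|f|$. Then $f$ attains its maximum on exactly one pair of facets. If $f$ takes only two values, then $P$ is a prism and $\lambda_{1,e}(P)=3$.
\end{enumerate}
\end{theorem}

The closest earlier statement is \cite[Rem. 1.2]{HI26a}. It announces that a local minimizer of multiplicity $m$ has $\lambda_{1,e}\geq n-1+m/(n-1)$, and that a \emph{global} minimizer under a bound on the number of facets is a parallelotope if $m=n-1$. Part (i) excludes $m\geq n$ and gives the rigidity for all local minimizers. In the plane, it says that the local minimizers are exactly the parallelograms.

These results suggest that every local minimizer might satisfy $\lambda_{1,e}=n$. Failing that, one might expect a gap above $n$, just as Hu and Ivaki found a gap above the Brunn--Minkowski constant $n-1$. Both statements are false from dimension four on.

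\begin{theorem}\label{thm:examples}
For every $n\geq 4$, there is $\eta>0$ such that each number in $(n,n+\eta)$ equals $\lambda_{1,e}(P)$ for a strict local minimizer $P\subseteq\R^n$. The polytope $P$ is simple and has at most $2n$ pairs of facets.
\end{theorem}

Thus $n$ is the optimal constant in the theorem of Hu and Ivaki for $n\geq 4$, even after all global minimizers are excluded. In $\R^4$, the examples are the polytopes
\begin{equation}\label{eq:example}
\begin{aligned}
 |x_1|+\delta|x_2+\varepsilon y_1|&\leq 1,&\qquad |y_1|+\delta|y_2+\varepsilon x_1|&\leq 1,\\
 |x_2|+\delta|x_1+\varepsilon y_2|&\leq 1,& |y_2|+\delta|y_1+\varepsilon x_2|&\leq 1,
\end{aligned}
\end{equation}
where $\delta>0$ is small and $\varepsilon>0$ is small in terms of $\delta$. Their first eigenfunction takes only two values, so Theorem~\ref{thm:structure}(iii) has no analogue in $\R^4$.

Here is an outline of the proofs. We combine the stationarity equation of \cite{HI26a} with the Brunn--Minkowski inequality on a single facet. Such facetwise use of a lower-dimensional inequality is familiar from the Bochner method of Shenfeld and van Handel \cite{SvH19}. The result is the pointwise bound
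\[
 \Delta(f^2)\leq\frac{n-2}{n-1}\,\lambda_{1,e}(P)f^2
\]
for every first eigenfunction $f$. A trace argument then bounds the multiplicity. The other assertions of Theorem~\ref{thm:structure} follow from second variations in suitable directions.

For Theorem~\ref{thm:examples}, we tilt the facets of a product by an amount $\varepsilon$. The eigenvalue becomes $n+\varepsilon^2G+O(\varepsilon^4)$ for an explicit function $G$ of the support numbers. We then choose the factors so that $G$ has a nondegenerate local minimum. None of these arguments uses \eqref{eq:logBM}.

\begin{remark}
We do not settle dimension three completely. By Theorem~\ref{thm:structure}, a local minimizer in $\R^3$ that is not a prism would have a simple eigenvalue and a first eigenfunction with at least three values. We do not know whether one exists. We also leave open whether local minimizers are global when the normals may vary as well.
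\end{remark}

\section{Support variations}

This section fixes the notation, states the results of \cite{HI26a} that we need, and computes the second variation in an arbitrary even direction.

Put $p_i=u_i/h_i$. For $q\in\R^I$, write
\[
 P(q)=\{x:\ip{p_i}{x}\leq q_i\text{ for all }i\in I\},\qquad V(q)=\Vol(P(q)),
\]
so that $P=P(\one)$. Products and quotients of vectors in $\R^I$ are coordinatewise, and $\e_i$ is the $i$th coordinate vector.

A \emph{chamber} is the open convex cone of all $q$ for which $P(q)$ has a given simplicial normal fan with rays $\R_{\geq0}p_i$, $i\in I$. It is \emph{symmetric} if it is invariant under the relabeling $i\mapsto-i$. On a chamber $\sigma$, the volume is a homogeneous polynomial $V_\sigma$ of degree $n$. This polynomial is invariant under the translations $q_i\mapsto q_i+\ip{p_i}{v}$, and under $i\mapsto -i$ if $\sigma$ is symmetric.

\begin{enumerate}
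\item[(F1)] \cite[Prop. 8.5, Cor. 9.1, Cor. 9.2]{HI26a} The function $V$ is $C^2$ near $\one$, with $\partial_iV(\one)=m_i$ and $\partial_i\partial_jV(\one)=c_{ij}$ for $i\neq j$. For each even $g$, some symmetric chamber $\sigma$ satisfies $\one+tg\in\overline\sigma$ for all small $t\geq0$. At points of $\overline\sigma$ near $\one$, the derivatives of $V$ and $V_\sigma$ agree up to order two.
\end{enumerate}

Let $S=nV(\one)$, $A=DV(\one)$, and $B=D^2V(\one)$. Given a symmetric chamber with $\one\in\overline\sigma$, let $C=D^3V_\sigma(\one)$ and $D=D^4V_\sigma(\one)$. By homogeneity,
\[
 B(\one,\cdot)=(n-1)A,\qquad C(\one,\cdot,\cdot)=(n-2)B,\qquad D(\one,\cdot,\cdot,\cdot)=(n-3)C.
\]
It follows that
\begin{equation}\label{eq:B}
 B(a,\e_i)=m_i\bigl((n-1)a_i-(\Delta a)_i\bigr).
\end{equation}
The energy and the centered mass of $a$ are
\[
 \mathsf{L}(a)=A(a\Delta a)=(n-1)A(a^2)-B(a,a),\qquad
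 \widetilde{\mathsf{M}}(a)=A(a^2)-\frac{A(a)^2}{S}.
\]
The chain rule gives
\begin{equation}\label{eq:logHess}
 -\frac{d^2}{d\tau^2}\Big|_{\tau=0}\log V(e^{\tau a})
 =\frac{\mathsf{L}(a)-n\widetilde{\mathsf{M}}(a)}{V(\one)}.
\end{equation}
For a direct sum, let $a$ be the indicator of the facets belonging to one factor. The left side of \eqref{eq:logHess} then vanishes, so $\lambda_{1,e}\leq n$.

We abbreviate $\lambda=\lambda_{1,e}(P)$ and $b=\lambda-n+1$. A first eigenfunction $f$ satisfies $A(f)=0$ and $B(f,a)=-bA(fa)$ for all $a$.

\begin{enumerate}
\item[(F2)] \cite[Thm. 8.6, Cor. 8.7]{HI26a}, after Izmestiev \cite{Izm10}. For every polytope of dimension $n\geq2$ with the origin in its interior, symmetric or not, $V$ is $C^2$ near $\one$ and
\[
 V(\one)B(a,a)\leq\frac{n-1}{n}A(a)^2.
\]
Equality holds exactly when $a_i=\tau+\ip{p_i}{v}$ for some $\tau\in\R$ and $v\in\R^n$. In the symmetric case, $b>0$.
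\item[(F3)] \cite[Prop. 9.3]{HI26a} If $P$ is a local minimizer and $f$ is a first eigenfunction, then for every symmetric chamber with $\one\in\overline\sigma$ and every even $g$,
\[
 C(f,f,g)=-b\bigl\{B(f^2,g)-A(f^2g)\bigr\}.
\]
\end{enumerate}

For even $q$ near $\one$ and even $\xi$, define
\begin{equation}\label{eq:Phi}
 \Phi(q,\xi)=-b\sum_{i\in I}\partial_iV(q)\frac{\xi_i^2}{q_i}-D^2V(q)[\xi,\xi]
 +\lambda\frac{(DV(q)[\xi])^2}{nV(q)}.
\end{equation}
This is the form $\mathsf{L}-\lambda\widetilde{\mathsf{M}}$ of the polytope $P(q)$, evaluated at $\xi/q$. If $P$ is a local minimizer, then $\Phi\geq0$ for $q$ near $\one$, and $\Phi(\one,f)=0$.

\begin{lemma}\label{lem:second}
Let $P$ be a local minimizer with first eigenfunction $f$. Let $g$ and $k$ be even, and choose $\sigma$ for $g$ as in \textup{(F1)}. Then the following quantity is nonnegative:
\begin{align*}
 \Phi_2(g,k)={}&-b\Bigl\{A\bigl((k-fg)^2\bigr)+B(g,2fk-f^2g)+\tfrac12C(g,g,f^2)\Bigr\}\\
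 &-B(k,k)-2C(f,k,g)-\tfrac12D(f,f,g,g)+\frac{\lambda}{S}\bigl(A(k)+B(f,g)\bigr)^2.
\end{align*}
\end{lemma}

\begin{proof}
For small $t\geq0$, we may compute $\Phi(\one+tg,f+tk)$ with $V_\sigma$ in place of $V$. We have
\[
 \frac{(f+tk)^2}{1+tg}=f^2+t(2fk-f^2g)+t^2(k-fg)^2+O(t^3).
\]
The coefficient of $t$ in $\Phi$ is therefore
\[
 -b\bigl\{A(2fk-f^2g)+B(g,f^2)\bigr\}-2B(f,k)-C(f,f,g).
\]
It vanishes by (F3) and the eigenvalue equation. The coefficient of $t^2$ is $\Phi_2(g,k)$, and $\Phi\geq0$.
\end{proof}

\section{The facet inequality and the multiplicity}

We now prove Theorem~\ref{thm:structure}(i). Let $\sigma$ be a symmetric chamber with $\one\in\overline\sigma$. On $\sigma$, the polynomial $\partial_iV_\sigma$ is the volume of the $i$th facet divided by $|p_i|$. Its $(n-1)$th root is concave there by the Brunn--Minkowski inequality. Letting $q\to\one$ gives
\begin{equation}\label{eq:facetBM}
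 m_iC(a,a,\e_i)\leq\frac{n-2}{n-1}B(a,\e_i)^2\qquad(a\in\R^I).
\end{equation}

\begin{lemma}[Facet inequality]\label{lem:facet}
At a local minimizer, every first eigenfunction satisfies
\begin{equation}\label{eq:facet}
 \bigl(\Delta(f^2)\bigr)_i\leq\frac{n-2}{n-1}\,\lambda f_i^2\qquad(i\in I).
\end{equation}
If equality holds at $i$, then $a=f$ gives equality in \eqref{eq:facetBM} for every choice of $\sigma$.
\end{lemma}

\begin{proof}
Apply (F3) with $g=\e_i+\e_{-i}$. By symmetry and \eqref{eq:B},
\[
 C(f,f,\e_i)=bm_i\bigl((\Delta(f^2))_i-(n-2)f_i^2\bigr).
\]
Since $B(f,\e_i)=-bm_if_i$, inequality \eqref{eq:facetBM} for $a=f$ is equivalent to
\[
 (\Delta(f^2))_i\leq(n-2)\Bigl(1+\frac{b}{n-1}\Bigr)f_i^2.
\]
This is \eqref{eq:facet}.
\end{proof}

To analyze equality without assuming that $P$ is simple, we use a chamber in which $F_i$ has been pushed outward.

\begin{lemma}\label{lem:outward}
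Let $N$ consist of $i$ and the labels of the facets adjacent to $F_i$. Choose $\sigma$ for $g=\e_i+\e_{-i}$ as in \textup{(F1)}. Then $\partial_iV_\sigma$ depends only on the coordinates $q_j$ with $j\in N$. If $a$ gives equality in \eqref{eq:facetBM}, then there are $\tau\in\R$ and $v\in\R^n$ with $a_j=\tau+\ip{p_j}{v}$ for all $j\in N$.
\end{lemma}

\begin{proof}
Put $N'=N\setminus\{i\}$ and
\[
 F(q)=\{x:\ip{p_i}{x}=q_i,\ \ip{p_j}{x}\leq q_j\text{ for }j\in N'\},
 \qquad W(q)=\frac{\mathcal{H}^{n-1}(F(q))}{|p_i|}.
\]
The polar of $P$ has vertices $p_l$, and it lies in the cone with apex $p_i$ spanned by the edges $[p_i,p_j]$, $j\in N'$. Hence, for $l\notin N$,
\[
 p_l=\sum_{j\in N'}\alpha_jp_j-\alpha p_i,\qquad \alpha_j\geq0,\quad \alpha=\sum_{j\in N'}\alpha_j-1.
\]
Here $\alpha>0$, because the vertex $p_l$ is not a convex combination of other vertices. On $F(q)$ we thus have $\ip{p_l}{x}\leq\sum\alpha_jq_j-\alpha q_i$. At $q=\one+tg$ with $t>0$, this bound equals $1-\alpha t<q_l$.

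It follows that $F(q)$ is the $i$th facet of $P(q)$ for all $q$ near $\one+tg$. So $\partial_iV_\sigma=W$ on nonempty open subsets of $\sigma$ that accumulate at $\one$. This proves the first assertion.

For $n=2$, the second assertion holds for every $a$, since $N$ labels three affinely independent points. Let $n\geq3$, and fix $x_0$ in the relative interior of $F_i$. Then
\[
 F(q)-q_ix_0=\{y\in p_i^\perp:\ip{p_j}{y}\leq q_j-q_i\ip{p_j}{x_0}\text{ for }j\in N'\},
\]
and at $q=\one$ each of these inequalities defines a facet. By (F2) in dimension $n-1$, the function $W$ is $C^2$ near $\one$. Its derivatives at $\one$ therefore agree with those of $\partial_iV_\sigma$ up to order two. The equality case of (F2) now gives $\tau\in\R$ and $y\in p_i^\perp$ such that
\[
 a_j-a_i\ip{p_j}{x_0}=\tau\bigl(1-\ip{p_j}{x_0}\bigr)+\ip{p_j}{y}\qquad(j\in N').
\]
Take $v=y+(a_i-\tau)x_0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:structure}(i)]
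Write $\E a=A(a)/S$. Let $\mathcal{E}$ be the even eigenspace of $\lambda$, and let $m=\dim\mathcal{E}$. Choose a basis of $\mathcal{E}$ that is orthonormal for $\E$, and let $\Psi_i\in\R^m$ list its values at $i$. Put $\Theta_i=\Psi_i\Psi_i^{\mathsf T}$, so that $\E\Theta$ is the identity matrix.

Lemma~\ref{lem:facet} applies to every element of $\mathcal{E}$. It shows that the matrix $\frac{n-2}{n-1}\lambda\Theta_i-(\Delta\Theta)_i$ is positive semidefinite. Pair this matrix with $\Theta_i$ and average over $i$. Applying the spectral gap to each entry of $\Theta$, we get
\begin{equation}\label{eq:trace}
 \lambda\bigl(\E|\Psi|^4-m\bigr)\leq\E\ip{\Delta\Theta}{\Theta}\leq\frac{n-2}{n-1}\,\lambda\,\E|\Psi|^4.
\end{equation}
Consequently,
\[
 m^2=\bigl(\E|\Psi|^2\bigr)^2\leq\E|\Psi|^4\leq(n-1)m,
\]
and $m\leq n-1$. For a parallelotope, the left side of \eqref{eq:logHess} vanishes for every even $a$, so $m=n-1$.

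Suppose conversely that $m=n-1$. Then $|\Psi|^2\equiv n-1$, and the first inequality in \eqref{eq:trace} is an equality. So all entries of $\Theta$ lie in $\mathcal{A}=\R\one\oplus\mathcal{E}$. Thus $\mathcal{A}$ is an $n$-dimensional algebra of even functions containing $\one$. It therefore consists of the functions constant on the classes of a partition of $I$ into $n$ symmetric sets.

The sum of the squares of an orthonormal basis of $\mathcal{A}$ does not depend on the basis. One choice gives $1+|\Psi|^2=n$, and the normalized indicators form another. Hence the indicator $\chi$ of each class has $\E\chi=1/n$.

If every class is a single pair, then $P$ has $2n$ facets and is a parallelotope. Suppose instead that some class, with indicator $\chi$, contains at least two pairs. Let $\pm i$ be a pair of least mass in it, and put
\[
 g=\e_i+\e_{-i},\qquad \theta=\E g\leq\frac{1}{2n},\qquad f=n\chi-\one\in\mathcal{E}.
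\]
Then $f_i=n-1$ and $f^2=(n-2)f+(n-1)\one$, so equality holds in \eqref{eq:facet} at $i$. Choose $\sigma$ as in Lemma~\ref{lem:outward}. That lemma gives $f_j=\tau+\ip{p_j}{v}$ for $j\in N$.

Since $V_\sigma$ is translation invariant, we may replace $f$ by $\tau\one$ in any argument of $B$, $C$, or $D$ whenever another argument is $\e_i$. Comparing $B(f,\e_i)=(n-1)\tau m_i$ with $B(f,\e_i)=-b(n-1)m_i$ gives $\tau=-b$. By symmetry and homogeneity,
\begin{align*}
 C(f,g,g)&=-(n-2)b\,B(g,g),\\
 C(f^2,g,g)&=(n-2)\bigl(n-1-(n-2)b\bigr)B(g,g),\\
 D(f,f,g,g)&=(n-2)(n-3)b^2B(g,g).
\end{align*}
Now take $k=-bg$ in Lemma~\ref{lem:second}. We have
\[
 k-fg=-\lambda g,\qquad 2fk-f^2g=-(n-1)(2b+n-1)g,\qquad A(k)+B(f,g)=-nb\theta S.
\]
The total coefficient of $B(g,g)$ in $\Phi_2(g,k)$ is
\begin{multline*}
 b(n-1)(2b+n-1)-\frac{b(n-2)}{2}\bigl(n-1-(n-2)b\bigr)\\
 -b^2-2(n-2)b^2-\frac{(n-2)(n-3)}{2}b^2=\frac{n}{2}\,b\lambda.
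\end{multline*}
Therefore,
\[
 \frac{\Phi_2(g,k)}{b\lambda S}=-\lambda\theta+\frac{n}{2}\,\frac{B(g,g)}{S}+n^2b\theta^2.
\]
The inequality $\Phi(\one,g)\geq0$ says that $B(g,g)/S\leq-b\theta+\lambda\theta^2$. Since $\theta\leq1/(2n)$, we conclude that
\[
 \frac{\Phi_2(g,k)}{b\lambda\theta S}\leq-\lambda\Bigl(1-\frac{n\theta}{2}\Bigr)-\frac{nb}{2}(1-2n\theta)<0.
\]
This contradicts Lemma~\ref{lem:second}.
\end{proof}

\section{Segment summands and dimension three}

The remaining parts of Theorem~\ref{thm:structure} use two further variations. The first changes the length of a segment summand.

\begin{lemma}\label{lem:segment}
Let $P$ be a local minimizer with first eigenfunction $f$, and suppose that $[-v,v]$, $v\neq0$, is a Minkowski summand of $P$. Then $f$ takes a single value $\gamma$ on the facets not parallel to $v$, and $(\lambda-n)\gamma=0$.
\end{lemma}

\begin{proof}
Put $g_i=|\ip{p_i}{v}|$. The inequalities with $g_i=0$ define a polyhedron $Y(q)\subseteq v^\perp$, and
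\[
 P(q)=\{y+sv:y\in Y(q),\ \ell^-_q(y)\leq s\leq\ell^+_q(y)\},
\]
where the continuous functions $\ell_q^\pm$ are determined by the other inequalities. At $q=\one$, the difference $\ell^+-\ell^-$ is at least $2$ wherever it is nonnegative on $Y(\one)$. Since $Y(\one)$ is connected, it is at least $2$ on all of $Y(\one)$, and $Y(\one)$ is bounded.

Adding $tg$ to $q$ replaces $\ell_q^\pm$ by $\ell_q^\pm\pm t$. So, for $q$ near $\one$ and small $|t|$,
\[
 V(q+tg)=V(q)+t\Pi(q),\qquad \Pi(q)=2|v|\,\mathcal{H}^{n-1}(Y(q)).
\]
The function $\Pi$ is $C^2$ and depends only on the coordinates with $g_i=0$. Moreover, $\Pi(\one)=A(g)$ and $D\Pi(\one)=B(g,\cdot)$. In particular, $B(g,g)=0$.

Set $\gamma=bA(fg)/A(g)$, $q_t=\one+tg$, and $\xi_t=f+t\gamma g$. Then
\[
 DV(q_t)[\xi_t]=t\bigl(\gamma A(g)+B(g,f)\bigr)=0,
\]
and $D^2V(q_t)[\xi_t,\xi_t]$ is affine in $t$. In the first sum of \eqref{eq:Phi}, the terms with $g_i=0$ are affine in $t$. For the other terms, $\partial_iV(q_t)=m_i$ and
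\[
 \frac{(f_i+t\gamma g_i)^2}{1+tg_i}=\gamma^2(1+tg_i)+2\gamma(f_i-\gamma)+\frac{(f_i-\gamma)^2}{1+tg_i}.
\]
Hence, for some constant $\alpha$,
\[
 \Phi(q_t,\xi_t)=\alpha t-bt^2\sum_{i\in I}\frac{m_ig_i^2(f_i-\gamma)^2}{1+tg_i}.
\]
This is nonnegative for small $t$ of both signs. So $f_i=\gamma$ whenever $g_i\neq0$. The definition of $\gamma$ now reads $\gamma=b\gamma$, and $b-1=\lambda-n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:structure}(ii)]
Let $v_1,\ldots,v_n$ be a basis such that each $[-v_k,v_k]$ is a summand, and let $\gamma_1,\ldots,\gamma_n$ be the values from Lemma~\ref{lem:segment}. Each $p_i$ has $\ip{p_i}{v_k}\neq0$ for some $k$, and $f_i=\gamma_k$ for every such $k$. Since $f$ is not constant, the $\gamma_k$ are not all equal. One of them is nonzero, so $\lambda=n$.

Divide the basis into the vectors with $\gamma_k=\gamma_1$ and the rest. Each $p_i$ annihilates one of these two groups. Thus $P$ is a direct sum.
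\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:structure}(iii)]
Normalize $\max f=1$, and suppose that $f_i=f_j=1$ with $j\neq\pm i$. The facet graph is connected, so there is a nonconstant even $g$ with
\[
 \Delta g=\frac{\e_i+\e_{-i}}{m_i}-\frac{\e_j+\e_{-j}}{m_j}.
\]
Then $\lambda A(fg)=A(f\Delta g)=0$, and hence $B(f,g)=0$. Choose $\sigma$ for $g$ as in (F1), and put
\[
 T_l=C(g-g_l\one,g-g_l\one,\e_l)=C(g,g,\e_l)-2g_lB(g,\e_l)+2m_lg_l^2.
\]
Since $D=0$ when $n=3$, we have
\[
 \Phi_2(g,0)=-\frac b2\sum_{l\in I}f_l^2T_l,\qquad \sum_{l\in I}T_l=\mathsf{L}(g)>0.
\]
By \eqref{eq:facetBM} and \eqref{eq:B}, $T_l\leq\frac12m_l(\Delta g)_l^2$. So $T_l\leq0$ whenever $f_l^2<1$. It follows that $\sum f_l^2T_l\geq\sum T_l>0$, contrary to Lemma~\ref{lem:second}. Thus $f=1$ on only one pair $\pm i$.

Suppose now that $f=-\alpha$ on all other facets. Then $f^2=(1-\alpha)f+\alpha\one$, and \eqref{eq:facet} at $i$ gives $\alpha\geq1/2$. From $A(f)=0$ we get $2m_i/S=\alpha/(1+\alpha)\geq1/3$, that is, $\Vol(P)\leq2m_i$.

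On the other hand, the Brunn--Minkowski inequality shows that all sections of $P$ parallel to $F_i$ have at least the area of $F_i$. Hence $\Vol(P)\geq2m_i$, and all these sections have equal area. By the equality case of that inequality, they are translates of $F_i$. So $P$ is a prism with base $F_i$. Applying \eqref{eq:logHess} to $f$ gives $\lambda=3$.
\end{proof}

\section{Weakly coupled products}

We turn to Theorem~\ref{thm:examples}, beginning with the eigenvalue of a product whose facets have been slightly tilted.

Let $d+d'=n$. Let $Q(h)\subseteq\R^d$ and $Q'(h')\subseteq\R^{d'}$ be families of polytopes with fixed antipodal normals, not necessarily of unit length, and with support vectors $h$ and $h'$. Denote their volumes by $U(h)$ and $U'(h')$. Let $a$ be a linear map from $\R^{d'}$ to the odd support vectors of $Q$, and let $a'$ be a linear map from $\R^d$ to the odd support vectors of $Q'$. For even $h$ and $h'$, define
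\[
 P_\varepsilon(h,h')=\bigl\{(x,y):x\in Q(h+\varepsilon a(y)),\ y\in Q'(h'+\varepsilon a'(x))\bigr\}.
\]
This polytope is origin symmetric, and its normals depend only on $\varepsilon$. Put $G=G_1+G_2$, where
\begin{align*}
 G_1(h,h')&=-\frac{1}{2UU'}\int_{Q'(h')}D^2U(h)[a(y),a(y)]\,dy,\\
 G_2(h,h')&=-\frac{1}{2UU'}\int_{Q(h)}D^2U'(h')[a'(x),a'(x)]\,dx.
\end{align*}

\begin{lemma}\label{lem:coupling}
Suppose that $Q(h_0)$ and $Q'(h_0')$ are simple and origin symmetric, that all their inequalities define facets, and that
\[
 \lambda_{1,e}(Q(h_0))>d,\qquad \lambda_{1,e}(Q'(h'_0))>d'.
\]
For $(h,h',\varepsilon)$ near $(h_0,h_0',0)$, the polytope $P_\varepsilon(h,h')$ is simple, its first nonconstant even eigenvalue is simple, and
\[
 \lambda_{1,e}(P_\varepsilon(h,h'))=n+\varepsilon^2\Lambda(h,h',\varepsilon),
 \qquad \Lambda(h,h',0)=\frac{4n}{dd'}\,G(h,h'),
\]
where $\Lambda$ is real analytic.
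\end{lemma}

\begin{proof}
Use separate parameters $\varepsilon_1$ for $a$ and $\varepsilon_2$ for $a'$. The product of two simple polytopes is simple, so its combinatorial type survives small changes of the inequalities. The vertices and the volume $V(h,h',\varepsilon_1,\varepsilon_2)$ are then real analytic.

The reflection $y\mapsto-y$ shows that $V$ is even in $(\varepsilon_1,\varepsilon_2)$. When $\varepsilon_2=0$, Fubini's theorem gives $V=\int_{Q'}U(h+\varepsilon_1a(y))\,dy$, and there is a similar formula when $\varepsilon_1=0$. Therefore,
\begin{equation}\label{eq:coupled}
 \log V=\log U+\log U'-\varepsilon_1^2G_1-\varepsilon_2^2G_2+\varepsilon_1\varepsilon_2G_0
 +O\bigl((|\varepsilon_1|+|\varepsilon_2|)^4\bigr)
\end{equation}
for some function $G_0(h,h')$. Rescaling $x$ yields
\[
 V(sh,h',s\varepsilon_1,\varepsilon_2/s)=s^dV(h,h',\varepsilon_1,\varepsilon_2).
\]
So $G_1$, $G_0$, and $G_2$ are homogeneous in $h$ of degrees $-2$, $0$, and $2$.

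Now set $\varepsilon_1=\varepsilon_2=\varepsilon$, and work with even vectors modulo constants. By \eqref{eq:logHess}, $\lambda_{1,e}-n$ is the least eigenvalue of the negative logarithmic Hessian of $\log V$ relative to the positive definite form $\widetilde{\mathsf{M}}/V$.

At $\varepsilon=0$, this Hessian form is the sum of the corresponding forms of the two factors. By hypothesis, each of these is positive definite modulo its own constants. Hence the least eigenvalue is $0$, it is simple, and its eigenvector is the indicator $\chi$ of the facets of $Q$. Moreover,
\[
 \widetilde{\mathsf{M}}(\chi)/V=d-d^2/n=dd'/n.
\]
A simple eigenvalue depends analytically on $(h,h',\varepsilon^2)$. Since it vanishes at $\varepsilon=0$, its derivative with respect to $\varepsilon^2$ there is the derivative of the Hessian form at $\chi$, divided by $dd'/n$. By \eqref{eq:coupled}, this equals
\[
 \frac{n}{dd'}\,\frac{d^2}{d\tau^2}\Big|_{\tau=0}\bigl(e^{-2\tau}G_1+e^{2\tau}G_2-G_0\bigr)=\frac{4n}{dd'}\,G.
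 \qedhere
\]
\end{proof}

\section{Creased cubes}

It remains to find factors for which $G$ has a nondegenerate local minimum modulo dilations. We obtain them by folding facets of a cube along their middles.

\subsection{The factors}

Fix $r\geq2$ and $d\in\{r,r+1\}$, and read the coordinate indices of $\R^d$ modulo $d$. Let $\delta>0$ be small, and let $(s,z,w)\in\R^d\times\R^r\times\R^r$ range over a small ball around $(\one,0,0)$. Define $Q_\delta(s,z,w)\subseteq\R^d$ by
\begin{equation}\label{eq:crease}
 \pm x_k+\delta\,|x_{k+1}+w_k\mp z_k|\leq s_k\qquad(1\leq k\leq r),
\end{equation}
together with $|x_{r+1}|\leq s_{r+1}$ if $d=r+1$. In linear form, \eqref{eq:crease} reads
\[
 x_k\pm\delta x_{k+1}\leq s_k\pm\delta(z_k-w_k),\qquad
 -(x_k\pm\delta x_{k+1})\leq s_k\pm\delta(z_k+w_k).
\]
Thus $(s,z)$ are linear coordinates on the even support vectors, while $w$ is an odd direction. Each linear inequality defines a facet.

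\begin{lemma}\label{lem:analytic}
The polytope $Q_\delta(s,z,w)$ is simple. The integral of any polynomial over it extends to a real-analytic function of $(\delta,s,z,w)$ near $(0,\one,0,0)$.
\end{lemma}

\begin{proof}
If an inequality with index $k$ is active at $x\in Q_\delta$, then $|x_k|=s_k+O(\delta)$. At most two inequalities with index $k$ are active. If two are, their equations are equivalent to $x_k=\pm s_k$ and $x_{k+1}=\pm z_k-w_k$. In that case $x_{k+1}$ is small, and no inequality with index $k+1$ is active.

The active equations are therefore equivalent to a system that, at $\delta=0$, prescribes the values of distinct coordinates. So they are linearly independent, and $Q_\delta$ is simple. The same system shows that each vertex extends analytically to $\delta=0$.

The combinatorial type is locally constant in the parameters, hence constant for $\delta>0$. Barycentric subdivision then expresses the integrals as fixed polynomials in the vertices.
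\end{proof}

In particular, expansions in $\delta$ may be differentiated in the other parameters. Let $U$ be the volume of $Q_\delta$. At $w=0$, put
\[
 E_{kl}=-\frac{\partial_{w_k}\partial_{w_l}U}{2U},\qquad
 K_{jl}=\frac1U\int_{Q_\delta}x_jx_l\,dx,\qquad
 \nu_k=\frac{z_k^2}{2s_ks_{k+1}},
\]
with $\nu_{r+1}=0$ if $d=r+1$. For $1\leq k,l\leq r$, write $k\sim l$ if $\{k,k+1\}$ meets $\{l,l+1\}$. This includes $k=l$. Below, $\ast$ stands for analytic functions of $s$ alone.

\begin{lemma}\label{lem:expansions}
As $\delta\to0$,
\begin{align}
 \log U&=\sum_{j=1}^d\log(2s_j)-\delta\sum_{k=1}^r\mu_k+O(\delta^2),
 \qquad \mu_k=\frac{s_{k+1}^2+z_k^2+w_k^2}{2s_ks_{k+1}},\label{eq:logU}\\
 E_{kk}&=\frac{\delta}{2s_ks_{k+1}}\Bigl(1+\delta\Bigl(\ast+\sum_{l\sim k}\nu_l\Bigr)+O(\delta^2)\Bigr),\label{eq:E}\\
 K_{jj}&=\frac{s_j^2}{3}\Bigl(1+\delta\bigl(\ast-2\nu_j+\nu_{j-1}+O(|z|^4)\bigr)+O(\delta^2)\Bigr).\label{eq:K}
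\end{align}
The off-diagonal entries of $E$ are $O(\delta^2)$, and those of $K$ are $O(\delta)$. If $d=r+1$, then $K_{1,r+1}=O(\delta^2)$.
\end{lemma}

\begin{proof}
Let $x$ be uniformly distributed in the box $\prod_j[-s_j,s_j]$; in this proof, $\E$ denotes the corresponding expectation. Let $Z_k$ be the event that one of the inequalities \eqref{eq:crease} with index $k$ fails. It depends only on $(x_k,x_{k+1})$, and it forces $|x_k|=s_k+O(\delta)$. Since $\E|x_j+t|=(s_j^2+t^2)/(2s_j)$ for small $t$, we have $\Pr(Z_k)=\delta\mu_k$. Triple intersections have probability $O(\delta^3)$.

If $k\not\sim l$, then $Z_k$ and $Z_l$ are independent. For distinct $k\sim l$, write $\Pr(Z_k\cap Z_l)=\delta^2\pi_{kl}+O(\delta^3)$. When $d\geq3$, evaluating the thickness of $Z_k$ at $x_{k+1}=\pm s_{k+1}$ gives
\[
 \pi_{k,k+1}=\sum_{\pm}\frac{(s_{k+1}\pm w_k)\bigl(s_{k+2}^2+(w_{k+1}\mp z_{k+1})^2\bigr)}{4s_ks_{k+1}s_{k+2}}.
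\]
When $d=2$, $\pi_{12}$ is a sum over the four corners of the box, and each term is affine in $w_1$ and in $w_2$ separately. In either case, $\partial_{w_j}^2\pi_{kl}$ at $w=0$ does not depend on $z$.

By inclusion--exclusion, \eqref{eq:logU} holds, and the coefficient of $\delta^2$ in $\log U$ is
\[
 \sum_{k<l,\ k\sim l}\pi_{kl}-\frac12\sum_{k\sim l}\mu_k\mu_l,
\]
where the last sum runs over ordered pairs. As $U$ is even in $w$, we have $E_{kl}=-\frac12\partial_{w_k}\partial_{w_l}\log U$ at $w=0$. This gives \eqref{eq:E} and the bound on the off-diagonal entries of $E$.

Now let $w=0$. Then
\[
 K_{jl}=\E(x_jx_l)-\sum_{k=1}^r\E\bigl[(x_jx_l-\E(x_jx_l))\,1_{Z_k}\bigr]+O(\delta^2).
\]
The off-diagonal entries are thus $O(\delta)$. If $d=r+1$, no $Z_k$ depends on both $x_1$ and $x_{r+1}$, so $K_{1,r+1}=O(\delta^2)$.

For $K_{jj}$, only $k=j$ and $k=j-1$ contribute. The index $k=j$ contributes $-\frac23s_j^2\delta\mu_j+O(\delta^2)$. The two parts of $Z_k$ have total thickness $2\delta\max\{|x_{k+1}|,|z_k|\}$. Hence $k=j-1$ contributes
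\[
 -\frac{\delta}{s_k}\,\E\Bigl[\Bigl(x_j^2-\frac{s_j^2}{3}\Bigr)\max\{|x_j|,|z_k|\}\Bigr]
 =\delta\Bigl(\ast+\frac{s_j^2}{3}\nu_k-\frac{z_k^4}{12s_ks_j}\Bigr).
\]
This proves \eqref{eq:K}.
\end{proof}

\begin{lemma}\label{lem:gap}
If $(s,z)=(\one,0)+O(\delta)$ and $\delta$ is sufficiently small, then $\lambda_{1,e}(Q_\delta(s,z,0))>d$.
\end{lemma}

\begin{proof}
Every even logarithmic variation multiplies the support numbers $s_k\pm\delta z_k$ by factors $e^{\tau(\alpha_k\pm\delta\gamma_k)}$, and multiplies $s_{r+1}$ by $e^{\tau\alpha_{r+1}}$ if $d=r+1$. Along it,
\[
 s_k(\tau)=e^{\tau\alpha_k}s_k+O(\delta^2),\qquad
 z_k(\tau)=e^{\tau\alpha_k}(z_k+\tau\gamma_ks_k)+O(\delta^2).
\]
By \eqref{eq:logU},
\[
 -\frac{d^2}{d\tau^2}\Big|_{\tau=0}\log U
 =\delta\sum_{k=1}^r\Bigl(\frac12(\alpha_{k+1}-\alpha_k)^2+\gamma_k^2\Bigr)
 +O(\delta^2)\bigl(|\alpha|^2+|\gamma|^2\bigr).
\]
The quadratic form on the left is unchanged when a constant is added to $\alpha$. So it is positive definite modulo constants for small $\delta$, and \eqref{eq:logHess} gives the claim.
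\end{proof}

\subsection{The local minimum}

\begin{proof}[Proof of Theorem~\ref{thm:examples}]
Let $r=\lfloor n/2\rfloor$, $d=n-r$, and $d'=r$. Take $Q=Q_\delta(s,z,0)$ in $\R^d$ and $Q'=Q_\delta(t,z',0)$ in $\R^r$. We couple them through their odd parameters, setting
\[
 w_k=\varepsilon y_k,\qquad w_k'=\varepsilon\ell_k(x)\qquad(1\leq k\leq r).
\]
Here $\ell_k(x)=x_k$, except that $\ell_1(x)=(x_1+x_{r+1})/\sqrt2$ when $n$ is odd. The coupled polytope has $n+2r\leq2n$ pairs of facets. With primes marking the quantities that belong to $Q'$,
\[
 G=\sum_{k,l=1}^rE_{kl}K'_{kl}+\sum_{k,l=1}^rE'_{kl}\,\frac1U\int_Q\ell_k\ell_l\,dx.
\]
By Lemma~\ref{lem:expansions}, the terms with $k\neq l$ are $O(\delta^3)$, and
\[
 \frac{6G}{\delta}=G^{(0)}(s,t)+\delta G^{(1)}(s,t,z,z')+O(\delta^2),\qquad
 G^{(0)}=\sum_{k=1}^r\frac{t_k^2}{s_ks_{k+1}}+\sum_{k=1}^r\frac{\rho_k}{t_kt_{k+1}}.
\]
Here $\rho_k=s_k^2$, except that $\rho_1=(s_1^2+s_{r+1}^2)/2$ when $n$ is odd. Since $G$ is invariant under dilations, we restrict it to the slice $\prod s_j\prod t_k=1$.

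\smallskip
\emph{The leading term.} Let $2\omega_j$ be the number of $k\in\{1,\ldots,r\}$ with $j\in\{k,k+1\}$. Thus $\omega_j=1$, except that $\omega_1=\omega_{r+1}=1/2$ when $n$ is odd. We have $\sum_k\rho_k=\sum_j\omega_js_j^2$. At $s=\one$, $t=\one$, the derivatives of $G^{(0)}$ with respect to $\log s_j$ and $\log t_k$ are $-2\omega_j+2\omega_j$ and $2-2$. So this point is critical.

In logarithmic coordinates, $G^{(0)}$ is a positive combination of exponentials of linear forms. Its Hessian is positive semidefinite, and a vector $(\alpha,\alpha')$ lies in its kernel exactly when all these forms vanish:
\[
 2\alpha_k'=\alpha_k+\alpha_{k+1},\qquad 2\alpha_k=\alpha'_k+\alpha'_{k+1}\qquad(1\leq k\leq r),
\]
together with $2\alpha_{r+1}=\alpha_1'+\alpha_2'$ when $n$ is odd. The largest entry of such a vector is attained at some $\alpha'_k$. It then propagates along $\alpha'_k,\alpha_k,\alpha'_{k+1},\ldots$ to all entries. Hence the kernel consists of constant vectors, and the Hessian $H_0$ of $G^{(0)}$ on the slice is positive definite.

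\smallskip
\emph{The positions of the creases.} By \eqref{eq:E} and \eqref{eq:K}, $G^{(1)}$ has no terms linear in $(z,z')$. At $s=\one$, $t=\one$, its quadratic part in these variables is
\[
 \frac12\sum_{l=1}^r\bigl(\#\{k:k\sim l\}-2\omega_l+\omega_{l+1}\bigr)z_l^2
 +\frac12\sum_{l=1}^r\bigl(\#\{k:k\sim' l\}-1\bigr)(z_l')^2,
\]
where $\sim'$ is the relation for $Q'$. Every $k$ with $l\in\{k,k+1\}$ satisfies $k\sim l$, so $\#\{k:k\sim l\}\geq2\omega_l$. Likewise, $\#\{k:k\sim'l\}\geq2$. The Hessian $H_1$ of $G^{(1)}$ in $(z,z')$ is therefore positive definite.

\smallskip
\emph{Choice of $\delta$.} Put $\mathcal{G}=6G/\delta$. On the slice, consider the equations
\[
 \partial_{(s,t)}\mathcal{G}=0,\qquad \delta^{-1}\partial_{(z,z')}\mathcal{G}=0.
\]
They extend analytically to $\delta=0$, where $(s,t,z,z')=(\one,\one,0,0)$ is a solution. The Jacobian there is block triangular with diagonal blocks $H_0$ and $H_1$. By the implicit function theorem, $\mathcal{G}$ has a locally unique critical point, at distance $O(\delta)$ from this solution. Its Hessian is
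\[
 \begin{pmatrix}H_0+O(\delta)&O(\delta)\\O(\delta)&\delta H_1+O(\delta^2)\end{pmatrix}.
\]
The Schur complement of the upper left block is $\delta H_1+O(\delta^2)$, so this matrix is positive definite for small $\delta>0$.

Fix such a $\delta$, small enough that $G>0$ at the critical point and that Lemma~\ref{lem:gap} applies to both factors there.

\smallskip
\emph{Choice of $\varepsilon$.} Lemma~\ref{lem:coupling} now applies, and $\Lambda(\cdot,0)$ has a positive nondegenerate local minimum on the slice. By the implicit function theorem, so does $\Lambda(\cdot,\varepsilon)$ for small $\varepsilon$, at a locally unique point that depends continuously on $\varepsilon$.

For $\varepsilon>0$, the resulting simple polytope $P_\varepsilon$ is a strict local minimizer, because $(s,z,t,z')$ parametrizes all its even support vectors. Its eigenvalue $n+\varepsilon^2\Lambda$ is continuous in $\varepsilon$, exceeds $n$, and tends to $n$ as $\varepsilon\to0$. It therefore takes every value in some interval $(n,n+\eta)$.
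\end{proof}

\begin{remark}
For $n=4$, the normals are permuted by the exchange $x\leftrightarrow y$, by the simultaneous exchange of the indices $1$ and $2$, and by the simultaneous sign change of $x_2$ and $y_1$. These maps preserve the slice and generate a group that is transitive on pairs of facets. By local uniqueness, the group fixes both critical points constructed above. Hence $s=t=\one$ and $z=z'=0$, and $P_\varepsilon$ is the polytope \eqref{eq:example}. Its eigenvalue is simple, so transitivity forces the first eigenfunction to have constant absolute value.
\end{remark}

\end{document}
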